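\documentclass[oribibl]{llncs}
\usepackage{amsmath, amssymb, hyperref, cite}
\usepackage[margin=1in]{geometry}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Planar Graphs in Blowups of Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the vertices of every $n$-vertex planar graph can be partitioned into parts of size $O(\sqrt n)$ so that the quotient graph is outerplanar. This size is optimal up to a constant factor, and improves a previous bound of $O(\sqrt n\log^2 n)$. The same conclusion holds for graphs on any fixed surface and for $K_5$-minor-free graphs, answering a recent question.
\end{abstract}

\pagestyle{plain}

\section{Introduction}
Suppose that we partition the vertices of an $n$-vertex planar graph into parts of size at most $w$, and merge each part into a single vertex. How simple can we make the graph $H$ that results? Equivalently, for how simple a graph $H$ is the given graph contained in the $w$-blowup of $H$?\footnote{An \emph{$H$-partition} of $G$ is a partition of $V(G)$ into possibly empty parts, one for each vertex of $H$, such that the two ends of each edge of $G$ lie in the same part or in parts that are adjacent in $H$. Its \emph{width} is the size of its largest part. A graph has an $H$-partition of width at most $w$ exactly when it is a subgraph of the strong product $H\boxtimes K_w$, the \emph{$w$-blowup} of $H$. A \emph{fan} consists of a possibly empty path and one more vertex, its \emph{center}, adjacent to the whole path.} If $H$ is to have bounded treewidth, then square grids force $w=\Omega(\sqrt n)$, the size of the separators of Lipton and Tarjan~\cite{LT}. If $H$ is to be a tree, then some planar graphs force $w=\Omega(n^{2/3})$~\cite{LMST}. We show that the optimal value $w=O(\sqrt n)$ can already be achieved when $H$ is outerplanar.

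Questions of this type belong to graph product structure theory, which grew out of the proof that planar graphs have bounded queue-number~\cite{DJMMUW}. With parts of size $O(\sqrt n)$, Dvo\v{r}\'ak and Wood~\cite{DW} obtained a graph $H$ of treedepth $O(\log\log n)$, and Illingworth, Scott, and Wood~\cite{ISW} obtained treewidth three, for planar and more generally for $K_5$-minor-free graphs. Distel et al.~\cite{AST} reduced the treewidth to two for planar graphs and graphs of bounded genus, and a recent preprint~\cite{K5} does the same for $K_5$-minor-free graphs. Although treewidth two is best possible, it still allows $H$ to contain many disjoint paths between two vertices, which an outerplanar graph cannot.

A second line of work insists on a very simple graph $H$, at the cost of larger parts. Distel, Dujmovi\'c, Joret, Micek, Morin, and Wood~\cite{Fans} proved that planar graphs, and the graphs of any proper minor-closed class, are contained in $O(\sqrt n\log^2 n)$-blowups of fans. As far as we know, this was also the best bound for outerplanar $H$. Question~6.1 of~\cite{K5} asks whether every $K_5$-minor-free graph is contained in an $O(\sqrt n)$-blowup of an outerplanar graph, or even of a fan.

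In this paper we answer the outerplanar question affirmatively; we do not decide the stronger version for a single fan. Our graph $H$ is always a \emph{tree of fans}, by which we mean a graph each of whose blocks is a fan. Such graphs are outerplanar. We first prove the result for planar graphs, with width at most $563\sqrt n+6600$, and then extend it to graphs on surfaces and to $K_5$-minor-free graphs. The main step constructs one fan, whose center is a small connected set and whose path contains all neighbors of that set, so that each remaining component hangs from a single part. The parts of the path are separated by short paths of a flow in the dual graph. We find this flow by discarding the vertices that obstruct it, as in the trimming step of the expander decomposition of Saranurak and Wang~\cite{SW}. We avoid logarithmic losses by doing so in a region chosen so that half of it must survive.

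Throughout, if $A$ is a graph and $U\subseteq V(A)$, then $\partial_A U$ denotes the number of edges of $A$ with exactly one end in $U$. All constants hidden in $O$-notation are absolute.

\section{Minimal sets with small boundary}
We begin with a way of choosing a set whose boundary is small, but whose subsets cannot do substantially better. It does not use planarity.

\begin{lemma}
\label{lem:minimal}
Let $J$ be a connected graph, let $o$ be a vertex of $J$, let $A$ be a nonempty induced subgraph of $J-o$ with maximum degree at most three, and let $a\ge 1$. Then there is a nonempty set $S\subseteq V(A)$, inducing a connected subgraph, such that
\begin{itemize}
\item[(i)] $\partial_A S\le |S|/a$;
\item[(ii)] every vertex of $A-S$ with a neighbor in $S$ can be reached from $o$ in $J-S$;
\item[(iii)] $|U|\le a(\partial_A U+4)$ for every $U\subseteq S$.
\end{itemize}
\end{lemma}

\begin{proof}
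The set $V(A)$ satisfies (i) and (ii). Let $S$ be an inclusion-minimal nonempty set that does so. Every component of $A[S]$ satisfies (ii) and at least one satisfies (i), so $A[S]$ is connected.

As $J$ is connected, some $v\in S$ has a neighbor in the component of $J-S$ containing $o$. Then $S\setminus\{v\}$ satisfies (ii), so it is empty or violates (i). In either case $|S|-1\le a(\partial_A S+3)$, and hence
\begin{equation}
\label{eq:tight}
|S|\le a(\partial_A S+4).
\end{equation}

Now let $U\subseteq S$ be nonempty. Form $\overline U$ by adding to $U$ the vertices of $S\setminus U$ that cannot be reached from $o$ in $J-U$. By this definition and (ii), every vertex of $A-\overline U$ with a neighbor in $\overline U$ can be reached from $o$ in $J-U$, along a path that necessarily avoids $\overline U$. Thus $\overline U$ satisfies (ii). For the same reason no edge of $A$ joins $\overline U\setminus U$ to $A-\overline U$, so $\partial_A\overline U\le\partial_A U$. If $\overline U=S$, then (iii) follows from~\eqref{eq:tight}. Otherwise $\overline U$ violates (i), and $|U|\le|\overline U|<a\,\partial_A U$.
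\end{proof}

\section{Sweeps and dual flows}
Let $U$ be a set of vertices of a graph $G$, and let $f:U\to\mathbb Z$ assign a \emph{level} to each of them. A vertex of $U$ is \emph{exposed} if it has a neighbor outside $U$ or a neighbor at a different level, and is \emph{hidden} otherwise. We call $f$ a \emph{sweep} of $U$ if
\begin{itemize}
\item the levels of adjacent vertices of $U$ differ by at most one, and
\item every exposed vertex is joined, by a path of exposed vertices, to a vertex that has a neighbor outside $U$.
\end{itemize}
The \emph{width} of a sweep is the largest number of exposed vertices in one level; hidden vertices are not counted. A sweep of $U$ restricts to a sweep of each component of $G[U]$. Conversely, sweeps of these components can be combined, without increasing the maximum width, by shifting them to disjoint ranges of levels.

For the rest of this section, fix a plane triangulation $G$ with at least four vertices, a vertex $r$ of $G$, and a positive integer $g$. Let $D$ be the dual of $G$, a connected cubic plane graph. We call its vertices \emph{nodes}, and identify them with the triangular faces of $G$. A \emph{cluster} is a nonempty set $S$ of nodes for which $D[S]$ is connected. The face of $D[S]$ containing $r$ is its \emph{outer face}, and $I(S)$ denotes the set of vertices of $G$ lying in its other faces. A node of $S$ lies on the outer face exactly when its triangle has a vertex outside $I(S)$.

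We will obtain sweeps of $I(S)$ from flows. A \emph{network} is a connected plane multigraph consisting of an induced subgraph of $D$ (the \emph{core}, drawn as in $D$), two \emph{terminals} $s$ and $t$, one edge $st$, and some \emph{terminal edges} from terminals to core nodes. One of the terminals must be drawn at the position of $r$. Whenever we contract a connected set into a terminal, we do so within a thin neighborhood of a spanning tree of the set, so that the terminals and the remaining core do not move, and we delete the resulting loops.

A \emph{graded flow of height $h$} in a network consists of an integer flow $x$ on the edges other than $st$, with $x(uv)=-x(vu)$, and a \emph{height} $\pi(v)\in\{0,\dots,h\}$ for each core node. Flow is conserved at core nodes, no edge carries flow into $s$ or out of $t$, and for both orientations $uv$ of each core edge we require $|x(uv)|\le g$ and
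\begin{equation}
\label{eq:graded}
x(uv)>0\ \Longrightarrow\ \pi(u)>\pi(v),
\qquad\qquad
\pi(u)>\pi(v)+1\ \Longrightarrow\ x(uv)=g.
\end{equation}
These are the usual optimality conditions for a minimum cost flow with unit costs on the core~\cite{FF}. The \emph{value} of the flow is the total amount entering $t$. A node is \emph{served} by a terminal if some edge between them carries nonzero flow. The definition is symmetric in the two terminals: we may exchange them, negate $x$, and replace $\pi$ by $h-\pi$.

The next lemma uses the standard correspondence between planar flows and potentials on faces~\cite{Has}.

\begin{lemma}
\label{lem:flow}
Suppose that a network $N$ has a graded flow of height $h$ in which every core node that shares a face with a terminal is served by some terminal. Then, for every component $D[S]$ of the core, $I(S)$ has a sweep of width at most $2h+28g+4$.
\end{lemma}

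\begin{proof}
Both terminals lie in the outer face of $D[S]$. We first check that each node $\tau\in S$ on this face is served. Take a face of $N$ that is incident with $\tau$ and contained in the outer face of $D[S]$. Its boundary is connected, because $N$ is. If the boundary contained no terminal, it would lie in $D[S]$, and the face would be the entire outer face of $D[S]$. This is impossible because that face contains the terminals. So $\tau$ is served.

Delete the other components of the core, and return the remaining flow from $t$ to $s$ along the edge $ts$. This gives an integer circulation in a plane graph, so there is an integer function $\varphi$ on the faces such that the flow along each edge is the value on its left minus the value on its right. For an integer $j$, let $C_j$ consist of the edges that have $\varphi\ge j$ on one side and $\varphi<j$ on the other, directed along their flow. Every vertex has equal indegree and outdegree in $C_j$, so $C_j$ decomposes into directed cycles. By~\eqref{eq:graded} no such cycle lies in the core, and therefore each of them uses $ts$. Thus $C_j$ is empty or a single cycle, which has exactly two terminal edges and at most $h$ core edges.

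Every face of $D[S]$ other than the outer one is a face of the network. For $v\in I(S)$, let $\varphi(v)$ be the value of the face containing $v$, and set $f(v)=\lfloor\varphi(v)/g\rfloor$. Adjacent vertices of $I(S)$ lie in the same face or on the two sides of a core edge, so their levels differ by at most one.

Consider an edge of $G[I(S)]$ between levels $i-1$ and $i$. Its dual edge belongs to $C_{ig}$. Follow this cycle forward until it first enters a triangle with a vertex outside $I(S)$; this happens no later than the node preceding $t$. Each edge of $G$ crossed on the way joins two vertices of $I(S)$ at different levels, so both of its ends are exposed. Consecutive crossed edges share an end, and the ends of the last one have a neighbor outside $I(S)$. This shows that $f$ is a sweep.

It remains to count the exposed vertices $v$ at level $i$. Those with a neighbor at another level are ends of edges dual to core edges of $C_{ig}$ or $C_{(i+1)g}$, so there are at most $2h$ of them. Suppose instead that $v$ has a neighbor $u\notin I(S)$. Then $uv$ is dual to an edge of $D[S]$, and a triangle $\tau$ containing $uv$ is a served node of $S$. Rotate around $\tau$, starting in the face containing $v$, until reaching a terminal edge $e$ with nonzero flow. At most three core edges are crossed on the way, so one side of $e$ has a value within $3g$ of $\varphi(v)$. Hence $e$ belongs to $C_j$ for some $j$ with $ig-3g\le j\le ig+4g$. There are at most $2(7g+1)$ such terminal edges. Each determines $\tau$, and each $\tau$ accounts for at most two vertices $v$, giving at most $28g+4$ further exposed vertices.
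\end{proof}

A flow meeting the hypothesis of Lemma~\ref{lem:flow} with small height need not exist, because some nodes near one terminal may be far from the other, or separated from it by a small cut. We contract such nodes into the first terminal. This brings new faces into contact with the terminal, and the nodes on those faces must be served in turn. The following lemma, whose proof combines trimming~\cite{SW} with the raising of heights familiar from flow algorithms~\cite{FF,GT}, shows that this process can be stopped at a small cut.

\begin{lemma}
\label{lem:trim}
Let $N$ be a network with core $D[K]$, where $|K|\le m$, and with a graded flow of height $h$ and value $F$. Then there are a set $R\subseteq K$ containing no neighbor of $t$, and a network $N'$ with core $D[K\setminus R]$ and a graded flow of height $h+g$ and value at most $F+m$, such that
\begin{itemize}
\item[(a)] every core node of $N'$ that shares a face with $s$ is served by $s$;
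\item[(b)] every node that was served by $t$ is still served by $t$, and every face of $N'$ not incident with $s$ is a face of~$N$;
\item[(c)] every node of $K\setminus R$ adjacent in $N$ to $R\cup\{s\}$ is adjacent to $s$ in $N'$;
\item[(d)] at most $(F+4m)/g$ edges of $D$ join $R$ to $K\setminus R$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an orientation $uv$ of a core edge \emph{admissible} if either $\pi(u)=\pi(v)+1$ and $x(uv)<g$, or $\pi(u)=\pi(v)-1$ and $x(uv)<0$. We proceed in $g$ stages, with thresholds $\theta=h+g,\,h+g-1,\dots,h+1$ in this order. In each stage we repeatedly apply the first of the following rules that is applicable, until none is.
\begin{enumerate}
\item If a core neighbor of $s$ has height at least $\theta$, let $Q$ be the set of nodes reachable from $s$ through core nodes all of height at least $\theta$. Contract $Q$ into $s$. The core edges that left $Q$ become terminal edges, which we call \emph{inherited}.
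\item If a core node shares a face with $s$ but is not adjacent to $s$, join it to $s$ through this face by an edge with zero flow.
\item If a core neighbor $z$ of $s$ is not served by $s$, let $W$ be the set of nodes reachable from $z$ along admissible edges, including $z$ itself. If $W$ contains a neighbor of $t$, send one more unit of flow from $s$ to $z$, along a simple admissible path, and on to $t$. Otherwise increase the height of every node of $W$ by one.
\end{enumerate}

We check that the flow remains graded. Neighbors of $t$ are never raised, so their heights stay below $\theta$ and they are never contracted. The core edges leaving $Q$ in the first rule lead to lower nodes, so they carry no flow into $s$ after the contraction. Sending a unit along an admissible edge preserves~\eqref{eq:graded} and the capacity bound. When $W$ is raised, consider a core edge $uv$ with $u\in W$ and $v\notin W$, and let $d=\pi(u)-\pi(v)$ before the change. Since $uv$ is not admissible, we have $x(uv)=g$ if $d\ge 1$, $x(uv)=0$ if $d\in\{0,-1\}$, and $x(uv)=-g$ if $d\le-2$. In each case \eqref{eq:graded} remains true when $d$ increases by one.

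To bound the heights, suppose that the third rule is applied, so that all core neighbors of $s$ are below $\theta$. Any node with outgoing flow is then also below $\theta$, since tracing its flow backward leads uphill to a neighbor of $s$. An admissible edge either descends or enters a node with outgoing flow. So all nodes of $W$ are below $\theta$, and no height ever exceeds $h+g$.

The flow on a terminal edge, measured out of $s$ or into $t$, never decreases. Each node is therefore responsible for at most one added edge and one added unit of flow. It follows that every stage terminates and that the value stays at most $F+m$. At the end of any stage, with $R$ the set of nodes contracted so far, (a) holds because no rule applies. Properties (b) and (c) hold as well, since the rules only create or alter faces that are afterwards incident with~$s$.

Finally, the edges counted in (d) are exactly the inherited edges. By~\eqref{eq:graded}, when an edge becomes inherited, either it carries $g$ units or its core end has height at least $\theta-1$. This remains true later, as heights only rise and $\theta$ only falls. Let $U_\theta$ be the set of core ends of inherited edges carrying fewer than $g$ units at the end of stage $\theta$. All of $U_\theta$ is contracted at the start of the next stage, if there is one. The $g$ sets $U_\theta$ are therefore disjoint, and one of them has size at most $m/g$. We stop at the end of that stage. At most $3m/g$ inherited edges then carry fewer than $g$ units, and at most $(F+m)/g$ carry $g$ units, proving (d).
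\end{proof}

\section{Planar graphs}
By itself, Lemma~\ref{lem:trim} might contract almost the whole core. To prevent this we apply Lemma~\ref{lem:minimal} twice, with different parameters, and build one terminal from each of the two boundaries.

\begin{lemma}
\label{lem:cluster}
Let $G$, $r$, and $D$ be as in the previous section, let $A$ be a nonempty induced subgraph of $D$, and let $a$ be a positive integer. Then there is a cluster $S\subseteq V(A)$ such that $\partial_A S\le 6|S|/a$ and $I(S)$ has a sweep of width at most $6600a$.
\end{lemma}

\begin{proof}
Form $J_1$ from $D$ by placing a new vertex $s$ at $r$ and joining it to one node of the surrounding face. Apply Lemma~\ref{lem:minimal} to $J_1$, $s$, and $A$, with parameter $a$, to obtain a cluster $S_1$. Contract into $s$ its component of $J_1-S_1$, and delete the other components. Now $s$ has a neighbor $\tau\in S_1$. Add a vertex $t$, adjacent to $s$ and $\tau$, alongside an edge $s\tau$.

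Let $J_2$ consist of $D[S_1]$ and the edge $t\tau$. Apply Lemma~\ref{lem:minimal} to $J_2$, $t$, and $D[S_1]$, with parameter $4a$, to obtain a cluster $S_2\subseteq S_1$. Contract into $t$ its component of $J_2-S_2$, delete the other components, and keep only one edge $st$. The result is a network $N$ with core $D[S_2]$. By property (ii), a node of $S_2$ is adjacent to $s$ if it has a neighbor in $A-S_1$, and is adjacent to $t$ if it has a neighbor in $S_1\setminus S_2$.

Let $m=|S_2|$, and let $p$ and $q$ be the numbers of edges of $D$ from $S_2$ to $A-S_1$ and to $S_1\setminus S_2$, respectively. By property (i), $q\le m/(4a)$. If $q=0$, then $S_2=S_1$ and $p\le m/a$. If $q\ge 1$, then properties (iii) and (i) of $S_1$ give
$$|S_1|-m\le a(\partial_A S_1-p+q+4)\le|S_1|+a(5q-p),$$
so that $p\le m/a+5q$. In both cases,
\begin{equation}
\label{eq:boundary}
\partial_A S_2=p+q\le\frac{5m}{2a}.
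\end{equation}

Set $g=200a$. If $m\le g$, we take $S=S_2$ and give all of $I(S)$ the same level. Every exposed vertex belongs to a triangle of $S$, so the width is at most $3m\le 600a$. Assume from now on that $m>g$.

Starting with zero flow and zero heights, apply Lemma~\ref{lem:trim} to $N$, removing a set $R_1$. Apply it to the result with the roles of $s$ and $t$ exchanged, removing a set $R_2$, and let $K=S_2\setminus(R_1\cup R_2)$. The final network has a graded flow of height $2g$. By (a) and (b), the nodes on its faces incident with $t$ are served by $t$, and the nodes on its other faces incident with $s$ are served by $s$. By Lemma~\ref{lem:flow}, for every component $D[S]$ of $D[K]$, the set $I(S)$ has a sweep of width at most $32g+4\le 6600a$.

By (d), at most $4m/g$ edges join $R_1$ to the rest of $S_2$, and at most $5m/g$ edges join $R_2$ to $K$. As $R_1$ contains no neighbor of $t$, it has no edges to $S_1\setminus S_2$. Property (iii) of $S_2$ therefore gives
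$$|R_1|\le 4a\left(\frac{4m}{g}+4\right)\le\frac{32am}{g}.$$
The set $R_2$ contains no neighbor of $s$ in the intermediate network, so by (c) it has no edges to $R_1$ or to $A-S_1$. Property (iii) of $S_1$ therefore gives
$$|R_2|\le a\left(\frac{5m}{g}+q+4\right)\le\frac m4+\frac{9am}{g}.$$
Since $\tfrac14+\tfrac{41}{200}<\tfrac12$, we have $|K|\ge m/2$. Using~\eqref{eq:boundary},
$$\partial_A K\le\frac{5m}{2a}+\frac{9m}{g}\le\frac{3m}{a}\le\frac{6|K|}{a}.$$
Both sides are additive over the components of $D[K]$, so one of these components is the required cluster.
\end{proof}

\begin{theorem}
\label{thm:sweep}
Let $G$ be a plane triangulation with a vertex $r$ and $k\ge 3$ other vertices, and let $a$ be a positive integer. Then there is a connected set $X$, consisting of $r$ and at most $12k/a$ other vertices, such that $V(G)\setminus X$ has a sweep of width at most $6600a$.
\end{theorem}

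\begin{proof}
Partition the $2k-2$ nodes of $D$ into clusters by repeatedly applying Lemma~\ref{lem:cluster} to the subgraph induced by the nodes not yet used. Let $Y$ be the set of edges of $G$ whose duals join different clusters. Counting each such edge when the first of its two clusters is chosen gives $|Y|\le 12k/a$. Let $X$ be the set of vertices reachable from $r$ along edges of $Y$, so that $|X|\le|Y|+1$.

It suffices to find a sweep of each component $C$ of $G-X$. Both $C$ and $G-C$ are connected, so the edges between them are dual to a cycle of $D$ that separates $C$ from $r$. These edges have exactly one end in $X$, so none of them is in $Y$. Hence the cycle lies in one cluster $S$, and $C\subseteq I(S)$. On the other hand, the edges of $Y$ do not cross $D[S]$, so $X$ is disjoint from $I(S)$. Thus $C$ is a component of $G[I(S)]$, and we may restrict the sweep of $I(S)$ to it.
\end{proof}

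A sweep supplies one fan, with $X$ at its center and the exposed vertices along its path. We handle the hidden vertices recursively, using the vertices of this path as the centers of further fans.

\begin{theorem}
\label{thm:rooted}
Let $G$ be a planar graph with a vertex $r$ and $k$ other vertices, and let $a$ be a positive integer. Then $G$ has an $H$-partition, for some tree of fans $H$, in which the part containing $r$ has at most $12k/a$ other vertices, and each remaining part has at most $6600a+12k/a$ vertices.
\end{theorem}

\begin{proof}
We use induction on $k$. If $k\le 2$, put $r$ in one part and the other vertices in a second part. Otherwise, add edges to make $G$ a triangulation, and take the set $X$ and the sweep given by Theorem~\ref{thm:sweep}. Let $P_i$ and $U_i$ be the sets of exposed and hidden vertices at level $i$, where $i$ ranges over an interval containing all levels. Every neighbor of a vertex of $U_i$ belongs to $P_i\cup U_i$.

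By the definition of a sweep, $X\cup\bigcup_i P_i$ is connected. Contracting it to a vertex $r_i$, and deleting the hidden vertices outside $U_i$, produces a planar graph $G_i$ on $U_i\cup\{r_i\}$. The neighbors of $r$ are not hidden, so $|U_i|<k$. By induction, $G_i$ has an $H_i$-partition as in the statement, with root $r_i$. Replace $r_i$, within its part, by the set $P_i$. This part then has at most $6600a+12k/a$ vertices, and we obtain an $H_i$-partition of $G[P_i\cup U_i]$.

Form $H$ from the disjoint union of the graphs $H_i$ by joining their root parts into a path, in order of level, and adding the part $X$ adjacent to this whole path. The edges of $G$ not yet considered lie within $X$, join $X$ to some $P_i$, or join $P_i$ to $P_{i+1}$, so we have an $H$-partition of $G$. Each block of $H$ is either the new fan or a block of some $H_i$.
\end{proof}

\begin{corollary}
\label{cor:planar}
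Every $n$-vertex planar graph has an $H$-partition of width at most $563\sqrt n+6600$, where $H$ is a tree of fans and in particular is outerplanar.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rooted} with any root and with $a=\lceil\sqrt n/24\rceil$.
\end{proof}

The order of growth cannot be improved. The $w$-blowup of an outerplanar graph has treewidth less than $3w$, so a $\sqrt n\times\sqrt n$ grid requires $w>\sqrt n/3$.

\section{Graphs on surfaces}
Because the size of the root part in Theorem~\ref{thm:rooted} is linear in $k$, we can afford to attach many planar pieces to the same part. This lets us extend the result to surfaces, using a choice of breadth-first layers of the kind used for separators~\cite{LT,GHT}. We need the following consequence of tree-cotree decompositions~\cite{Epp}. If a connected multigraph is cellularly embedded in a surface of Euler genus $\gamma\ge 1$, and $T$ is a rooted spanning tree, then there are $\gamma$ edges that, together with the paths in $T$ from their ends to the root, form a connected subgraph whose complement in the surface is an open disk.

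\begin{theorem}
Every $n$-vertex graph of Euler genus $\gamma$ has an $H$-partition of width $O(\sqrt{(\gamma+1)n})$, where $H$ is a tree of fans.
\end{theorem}

\begin{proof}
We may assume that the graph $G$ is connected and that $1\le\gamma\le n$. Take a cellular embedding and triangulate its faces, allowing loops and parallel edges. Let $Z$ be the subgraph described above, for a breadth-first search tree; it has at most $2\gamma$ vertices in each layer. Group the layers into consecutive \emph{slabs} of $\ell=\lceil\sqrt{n/\gamma}\rceil$ layers each, padding with empty layers at both ends, and let $L$ be the union of the first and last layers of all slabs. For one of the $\ell$ possible offsets, $|L|\le 2n/\ell$. Let $X$ be the vertex set of the component of $G[V(Z)\cup L]$ that contains $Z$, and let $P_i$ be its intersection with the $i$th slab. These sets partition $G[X]$ along a path, and $|P_i|\le 2\gamma\ell+2n/\ell\le 6\sqrt{\gamma n}$.

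Let $C$ be a component of $G-X$. Both $C$ and $G-C$ are connected, so the edges between them form a minimal cut. Every triangular face has zero or two sides in this cut, so the dual edges form disjoint cycles. Each of these cycles avoids $Z$, and therefore bounds a disk disjoint from $Z$. The edges crossing any one of them already form a cut, so by minimality there is only one cycle, and the vertices in its disk are exactly those of $C$. Consequently, identifying all vertices outside $C$ to a single root gives a planar graph $G_C$.

No edge leaving $C$ joins different slabs, for then both of its ends would lie in $L$, and hence in $X$. Edges that are consecutive along the dual cycle share an end. It follows that all neighbors of $C$ belong to one set $P_i$. Apply Theorem~\ref{thm:rooted} to $G_C$ with $a=\lceil\sqrt n\rceil$, remove the root, and merge its part with $P_i$. Doing this for every $C$ adds at most $12\sqrt n$ vertices to each $P_i$, and creates new parts of size $O(\sqrt n)$. The resulting graph $H$ is a path with trees of fans attached at single vertices, so it is a tree of fans.
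\end{proof}

\section{Graphs with no $K_5$ minor}
Graphs with no $K_5$ minor can have unbounded genus, because many pieces can be attached to the same triangle. We first show that small pieces of this type can be simulated by planar ones.

\begin{lemma}
\label{lem:attach}
Let $G$ be a graph with at most $n$ vertices, and let $Z$ be a set of vertices such that $G-Z$ is planar. Suppose that each component $C$ of $G[Z]$ has at most $k$ vertices, and that its set $N(C)$ of neighbors outside $C$ is a clique. Then $G$ has an $H$-partition of width at most $\max\{k,O(\sqrt n)\}$, where $H$ is a tree of fans.
\end{lemma}

\begin{proof}
For each component $C$ and each of the at most six edges $uv$ within $N(C)$, add to $G-Z$ a set of $|C|$ \emph{dummy} vertices, each adjacent only to $u$ and $v$. The result is planar and has at most $6n$ vertices. By Corollary~\ref{cor:planar} it has an $H$-partition of width $w=O(\sqrt n)$, for a tree of fans $H$. Since $H$ is outerplanar, any two of its vertices have at most two common neighbors, and its vertices can be ordered so that each has at most two earlier neighbors.

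We replace the dummy vertices by $Z$. If $N(C)$ is contained in one part, make $C$ a new part, attached to that part as a leaf of $H$. Otherwise add $C$ to the last part $P$ that meets $N(C)$. This is allowed because the parts meeting $N(C)$ are pairwise adjacent. In the second case, charge the vertices of $C$ to the dummy vertices created for $C$ and for an edge of $N(C)$ between $P$ and an earlier part $P'$. These dummy vertices lie in $P$, $P'$, or a common neighbor of the two, so at most $4w$ vertices are charged for any given $P$ and $P'$. There are at most two choices of $P'$, so $P$ grows to size at most $9w$.
\end{proof}

To reduce to this case we use Wagner's theorem~\cite{Wag} (see also~\cite{Die}). It states that every edge-maximal $K_5$-minor-free graph with at least four vertices can be built by pasting together, along edges and triangles, plane triangulations and copies of a particular triangle-free graph $V_8$ on eight vertices.

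\begin{theorem}
\label{thm:k5}
Every $n$-vertex $K_5$-minor-free graph has an $H$-partition of width $O(\sqrt n)$, where $H$ is a tree of fans and in particular is outerplanar.
\end{theorem}

\begin{proof}
We may assume that the graph $G$ is edge-maximal and that $n\ge 4$. We will add edges, and contract $O(\sqrt n)$ edges, so that Lemma~\ref{lem:attach} applies with $k=\sqrt n+8$. This suffices, since undoing the contractions enlarges each part by $O(\sqrt n)$ vertices.

Take the pieces given by Wagner's theorem, and split the planar ones along separating triangles, so that every triangle of a planar piece bounds a face. List the pieces as $G_1,G_2,\dots$ so that, for $j>1$, the vertices that $G_j$ shares with earlier pieces form a clique $A_j$ of size at most three, contained in a single earlier piece. Set $A_1=\emptyset$. Let the \emph{parent} of $G_j$ be the first piece containing $A_j$. This defines a rooted tree-decomposition in which $A_j\ne A_i$ whenever $G_j$ is a child of $G_i$. We say that $G_j$ \emph{owns} the vertices of $G_j-A_j$.

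Call a piece \emph{heavy} if it and its descendants together own more than $\sqrt n$ vertices, and \emph{light} otherwise. The heavy pieces form a subtree containing the root, with at most $\sqrt n$ leaves, so at most $2\sqrt n$ heavy pieces have a heavy sibling. Call a heavy copy of $V_8$ \emph{busy} if it has at least two heavy children, or if its light children and their descendants together own more than $\sqrt n$ vertices. There are at most $2\sqrt n$ busy pieces.

Put into $Z$ all vertices owned by light pieces. For each heavy copy $G_j$ of $V_8$ that is not busy, let $B_j$ be the set of vertices that it shares with its parent or with its heavy child, where these exist. As $V_8$ has no triangles, $|B_j|\le 4$. Add edges to make $B_j$ a clique, and put into $Z$ the other vertices of $G_j$, which belong to no other heavy piece. From now on this clique replaces $G_j$ as a piece. A component of $G[Z]$ either lies among the vertices owned by one maximal light subtree and has its neighbors in the clique attaching that subtree, or has at most $\sqrt n+8$ vertices and has its neighbors in some $B_j$. So the components are as required by Lemma~\ref{lem:attach}, and they remain so when edges of $G-Z$ are contracted.

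The graph $G-Z$ is the union of the heavy pieces. Contract each busy piece, and the clique $A_j$ of each heavy piece that has a heavy sibling. This takes at most $18\sqrt n$ edge contractions. To see that the result is planar, remove the busy pieces from the heavy subtree, and cut the tree edge above each piece that has a heavy sibling. What remains is a collection of descending paths of planar pieces. When consecutive pieces of a path share a triangle, it is a face of both, and no piece shares the same triangle with its parent and its child. We can therefore draw the union of a path by going down it, placing the union so far inside a face of the next piece and leaving empty the triangular face, if any, needed for the piece after that. Every clique along which the heavy subtree was separated has been contracted to a single vertex. Hence each block of the contracted graph is a minor of the union of one path, or a single vertex, and the contracted graph is planar.
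\end{proof}

We remark that any extension of Theorem~\ref{thm:k5} to $K_6$-minor-free graphs would have to settle the question for a single fan and planar graphs. Adding a universal vertex to a planar graph creates no $K_6$ minor. In any partition of the resulting graph, the part containing this vertex is adjacent to all other nonempty parts, and an outerplanar graph with a universal vertex is a subgraph of a fan.

\end{document}
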